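# SPLICE: A Globally Convergent Classical Optimizer for VQE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population methods such as HOPSO perform well in simulations of the Variational Quantum Eigensolver (VQE), but they have no guarantee of reaching the global minimum under shot noise. We give a population method, SPLICE, that has one. It accesses an $n$-qubit circuit with $d$ parameters only through energy measurements and assumes nothing about the shape of the landscape. For every fixed $n$, it finds the global minimum to accuracy $\varepsilon$ with a number of shots and a running time polynomial in $d$ and $1/\varepsilon$. We also prove a lower bound for all optimizers. For deep circuits with bounded generators and total hardware noise $\Gamma$, the optimal number of shots is $\varepsilon^{-2}\exp[\Theta(4^n\ln d+\Gamma)]$, up to a power of $\ln(1/\varepsilon)$. The main tool is a new inequality showing that a circuit on few qubits cannot hide its minimum in a plateau that is exponentially flat in the depth.

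**Keywords:** Variational Quantum Eigensolver, Global Optimization, Swarm Methods, Shot Noise, Barren Plateaus, Periodic Cost Functions

## 1 Introduction

VQE approximates a ground state by letting a classical optimizer tune a quantum circuit [2]. The optimizer sees only noisy energy estimates, and the landscape it searches is periodic, nonconvex and often nearly flat.

Mohammad, Chernyak and Plesch [1] adapted the swarm method HOPSO to these conditions. In simulations of H₂ and LiH with shot noise, it outperformed the standard optimizers they tested. Their evidence is numerical. It leaves open whether any optimizer can be trusted to find the global minimum as the number $d$ of parameters grows, and at what cost.

The rigorous results we know of answer this only in part. Guarantees for gradient methods concern stationary points [3, 4]. Global guarantees are available for one parameter [5], under geometric assumptions on the landscape [6], or at a cost that is polynomial when $d$ is constant [7]. A landscape of Pauli rotations can always be interpolated from $3^d$ points [8], which is exponential in $d$. On the negative side, Dolzhkov, Ghandchi and Theis [9] showed that circuits with $n$ qubits and $n$ parameters can require $2^{\Omega(n)}$ shots. Bittel and Kliesch [10] showed that training is NP-hard even with logarithmically many qubits.

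In this work we remove the exponential dependence on $d$ and determine what replaces it. For fixed $n$ and noiseless Pauli rotations, SPLICE finds an $\varepsilon$-optimal point with

$$O\big(d^{\,3\cdot4^n}\ln^3 d\,/\,\varepsilon^2\big)$$

shots and polynomial classical work. It also handles unknown generators, such as miscalibrated rotations, and unknown hardware noise. With unknown generators, every optimizer needs $\Omega(d^{\,4^n/2}/\varepsilon^2)$ shots, so the exponent is optimal within a factor of six. Even with Pauli rotations, the necessary number of shots can be doubly exponential in $n$. These bounds also apply to HOPSO.

Several ingredients come from earlier work. Splicing prefixes with suffixes is the basis of tensor-train cross approximation [11] and of learning weighted automata [12]. It has been applied to quantum circuits in [13, 14], to our knowledge without a global guarantee under shot noise. Golowich, Liu and Shetty [15] used a chain of bounded coefficient vectors to prevent errors from compounding in sequence models. Our final step is a dynamic program of the kind used for spin chains in [16]. The lower bounds hide a minimum by randomization, as in [9]. The main new ingredient is Theorem 1, a noncommutative analogue of Turán's inequality for exponential sums [17].

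Section 2 sets up the model and states this inequality. Section 3 describes the optimizer, Section 4 proves its guarantee, and Section 5 proves the lower bounds. Section 6 discusses limitations, and Appendix A proves the inequality.

## 2 Variational Quantum Eigensolver

Put $w=4^n$. We identify Hermitian $n$-qubit operators with vectors in $\mathbb R^w$ through the inner product $\langle O,\sigma\rangle=\operatorname{tr}(O\sigma)$. The energy at $\theta\in[-\pi,\pi]^d$ is

$$E(\theta)=\langle H,\,M_d(\theta_d)\cdots M_1(\theta_1)\rho\rangle,\qquad M_j(t)\sigma=\mathcal N_j\big(e^{-itG_j}\sigma e^{itG_j}\big).$$

Here $\rho$ is a state, and the Hamiltonian $H$ and the generators $G_j$ have operator norm at most 1. The channel $\mathcal N_j$ collects the fixed gates and the noise that follow gate $j$. We write $E^*=\min_\theta E(\theta)$.

Each $\mathcal N_j$ is assumed invertible as a linear map. Let $e^{\gamma_j}$ be the ratio of its largest to its smallest singular value, and suppose that $\sum_j\gamma_j\le\Gamma$. Unitary gates contribute nothing to this sum. Depolarizing one qubit with probability $p$ contributes at most $-\ln(1-p)$.

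We call the circuit a *Pauli circuit* if every $2G_j$ is a Pauli string. The ansätze of [1] are Pauli circuits with $\Gamma=0$.

A *shot* at $\theta$ returns an independent random number in $[-1,1]$ with mean $E(\theta)$. For $H=\sum_k\alpha_kP_k$ with $\sum_k|\alpha_k|\le1$, one obtains it by measuring a randomly chosen Pauli term. Like the optimizers in [1], ours treats the circuit as a black box. It is told only $n$, $d$, $\Gamma$ and whether the circuit is a Pauli circuit.

### 2.1 Challenges for Optimization in VQE

The hardest landscapes are flat almost everywhere and have one narrow well. The following theorem limits how flat they can be. Set $\kappa=3$ for Pauli circuits and $\kappa=(\pi w/2)^2$ otherwise, and define

$$K=2e^{2\Gamma+w}\Big(7+\frac{4\kappa d}{w}\Big)^{w-1}.\tag{1}$$

**Theorem 1.** *Let $O,\sigma$ be any Hermitian operators, and let $f(\theta)=\langle O,M_d(\theta_d)\cdots M_1(\theta_1)\sigma\rangle$. For $\xi$ uniform on $[-\pi,\pi]^d$,*

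$$\max_\theta f(\theta)^2\le K\,\mathbb E f(\xi)^2 .$$

Taking $O=H-\mathbb E[E(\xi)]\,I$ gives

$$\operatorname{Var}E(\xi)\ge\big(\mathbb E[E(\xi)]-E^*\big)^2/K .$$

For fixed $n$ and $\Gamma$, a well of constant depth therefore forces a variance that is at worst polynomially small in $d$.

## 3 SPLICE and its components

Fix an accuracy $0<\varepsilon\le1/6$ and a failure probability $0<\delta\le1/3$. Below, $\|\cdot\|$ denotes the Euclidean norm of a vector in $\mathbb R^m$ or $\mathbb R^w$, and the operator norm of a matrix.

### 3.1 Crossover measurements

The swarm consists of

$$m=\lceil 8K\ln(4dw/\delta)\rceil$$

independent uniform points $\xi^1,\dots,\xi^m$. We join the beginning of one particle to the end of another. For $j=1,\dots,d$ this defines the $m\times m$ matrices

$$A_j(t)_{ba}=E(\xi^a_1,\dots,\xi^a_{j-1},\,t,\,\xi^b_{j+1},\dots,\xi^b_d),$$

$$(B_j)_{ba}=E(\xi^a_1,\dots,\xi^a_j,\,\xi^b_{j+1},\dots,\xi^b_d).$$

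### 3.2 Accounting for the periodic landscape

We measure $A_j(t)$ at $q$ nodes $t_1,\dots,t_q$ and interpolate with weights $L_l(t)$. Put $\eta=\varepsilon/(24dq^2)$.

For a Pauli circuit, each entry of $A_j(t)$ is a sinusoid plus a constant. We take $q=3$, the nodes $0,\pm2\pi/3$, and $L_l(t)=(1+2\cos(t-t_l))/3$. This interpolation is exact and periodic.

For other circuits we use Lagrange interpolation at the $q$ Chebyshev nodes of $[-\pi,\pi]$. Each derivative of $E$ in $\theta_j$ inserts a commutator with $G_j$, so $|\partial_j^kE|\le2^k$. The standard remainder formula then bounds the error in each entry by $2\pi^q/q!$. We take the least $q\ge3$ with $2m\pi^q/q!\le\eta$, so that $q=O(\ln(dm/\varepsilon))$. The Lebesgue constant of these nodes is at most $1+\frac2\pi\ln q$ [18].

In both cases, for all $t\in[-\pi,\pi]$,

$$\sum_l|L_l(t)|\le q,\qquad \Big\|A_j(t)-\sum_lL_l(t)A_j(t_l)\Big\|\le\eta.\tag{2}$$

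Every entry of every $A_j(t_l)$ and $B_j$ is estimated by the mean of

$$s=\big\lceil 8\eta^{-2}\big(5m+\ln(2(q+1)d/\delta)\big)\big\rceil$$

shots. Hats denote these estimates, and $\hat A_j(t)=\sum_lL_l(t)\hat A_j(t_l)$.

### 3.3 Selection by a shortest path

SPLICE does not select the lowest measured energy. Let $c_0$ be the first standard basis vector of $\mathbb R^m$. For vectors $c_1,\dots,c_d\in\mathbb R^m$, define

$$J(\theta,c)=c_0^TB_dc_d+\sum_{j=1}^d\big\|A_j(\theta_j)c_{j-1}-B_jc_j\big\|.\tag{3}$$

Define $\hat J$ in the same way from the estimated matrices. We minimize $\hat J$ over finite sets chosen as follows.

Let $\Theta\subset[-\pi,\pi]$ be a grid of size $O(d/\varepsilon)$ that comes within $\varepsilon/(8d)$ of every angle. Let $\hat Y_j$ be the matrix obtained by stacking $\hat B_j,\hat A_{j+1}(t_1),\dots,\hat A_{j+1}(t_q)$ vertically, with $\hat Y_d=\hat B_d$. Consider the span of its $w$ leading right singular vectors. The set $\mathcal C_j$ consists of the vectors in this span that have norm at most 1 and whose coordinates in that basis are integer multiples of $\eta/(m\sqrt w)$.

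The pseudocode is as follows.

> **Algorithm 1: SPLICE**
>
> 1. Draw the particles $\xi^1,\dots,\xi^m$.
> 2. Estimate all $A_j(t_l)$ and $B_j$ with $s$ shots per entry.
> 3. Build $\mathcal C_1,\dots,\mathcal C_d$. Set $\mathcal C_0=\{c_0\}$ and $\Phi_0(c_0)=0$.
> 4. For $j=1,\dots,d$ and each $c\in\mathcal C_j$, compute
> $$\Phi_j(c)=\min_{c'\in\mathcal C_{j-1},\ t\in\Theta}\Big[\Phi_{j-1}(c')+\|\hat A_j(t)c'-\hat B_jc\|\Big].$$
> 5. Return $\hat E=\min_{c\in\mathcal C_d}\big[\Phi_d(c)+c_0^T\hat B_dc\big]$ and the angles $\hat\theta$ along a minimizing path.

All measurement settings are known after step 1, so the shots can be taken in a single parallel round.

## 4 Results on arbitrary circuits

Define the forward states and backward observables

$$v_j(\theta)=M_j(\theta_j)\cdots M_1(\theta_1)\rho,\qquad h_j(\theta)=M_{j+1}(\theta_{j+1})^T\cdots M_d(\theta_d)^TH .$$

Let $V_j$ and $W_j$ be the $w\times m$ matrices with columns $v_j(\xi^a)$ and $h_j(\xi^a)$. Then

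$$A_j(t)=W_j^TM_j(t)V_{j-1},\qquad B_j=W_j^TV_j.$$

For any $\theta$ and $c$, put $r_j=M_j(\theta_j)V_{j-1}c_{j-1}-V_jc_j$. We have $V_0c_0=\rho$ and $h_d=H$, so a telescoping sum gives

$$E(\theta)=c_0^TB_dc_d+\sum_{j=1}^d\langle h_j(\theta),r_j\rangle,\qquad W_j^Tr_j=A_j(\theta_j)c_{j-1}-B_jc_j.\tag{4}$$

### 4.1 Performance in the Absence of Noise

With exact energies, identity (4) recovers the familiar interpolation of [11, 12], and $m=w$ particles suffice. Indeed, $v_j$ and $h_j$ are analytic. Hence the columns of $V_j$ and $W_j$ almost surely span all values of $v_j$ and $h_j$. The equations $B_jc_j=A_j(\theta_j)c_{j-1}$ are then solvable, and by (4) every solution gives $E(\theta)=c_0^TB_dc_d$.

Thus $4d\cdot16^n$ exact evaluations determine a Pauli landscape. This argument gives no control of the size of the coefficients $c_j$, which is needed once there is noise.

### 4.2 Performance under Shot Noise

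**Theorem 2.** *For every circuit of Section 2, with probability at least $1-\delta$, Algorithm 1 returns $\hat\theta$ and $\hat E$ with*

$$E(\hat\theta)\le E^*+\varepsilon,\qquad|\hat E-E^*|\le\varepsilon.$$

*It uses $O(q^6d^3m^3/\varepsilon^2)$ shots and $(dm/\varepsilon)^{O(w)}$ arithmetic operations.*

For fixed $n,\Gamma,\delta$ we have $m=O(d^{w-1}\ln d)$. The shot count is then $O(d^{3w}\ln^3d/\varepsilon^2)$ for Pauli circuits. For general circuits it has an extra factor $\ln^6(d/\varepsilon)$.

*Proof.* **Step 1: the swarm represents every parameter setting.** We claim that, with probability at least $1-\delta/2$, for all $j\ge1$ and all $\theta$,

$$v_j(\theta)v_j(\theta)^T\preceq V_jV_j^T,\qquad h_j(\theta)h_j(\theta)^T\preceq W_jW_j^T.\tag{5}$$

Let $\Sigma=\mathbb E\,v_j(\xi)v_j(\xi)^T$. Apply Theorem 1 to the first $j$ gates, with $O$ arbitrary. Since $K$ increases with $d$ and $\Gamma$, this gives $v_j(\theta)v_j(\theta)^T\preceq K\Sigma$ for all $\theta$.

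We use the matrix Chernoff bound [19] in the following form. Take $m$ independent positive semidefinite matrices of size at most $w$, each with mean $I$ and norm at most $K$. Their sum is $\succeq\frac m2I$, except with probability at most $we^{-m/(8K)}$.

Apply this on the range of $\Sigma$ to the matrices $\Sigma^{-1/2}v_j(\xi^a)v_j(\xi^a)^T\Sigma^{-1/2}$. Except with probability $\delta/(4d)$, we get $V_jV_j^T\succeq\frac m2\Sigma\succeq K\Sigma$.

The argument for $h_j$ is the same, with Theorem 1 applied to the last $d-j$ gates and $\sigma$ arbitrary. A union bound over the $2d$ events proves (5).

**Step 2: $J$ reproduces the landscape.** The second part of (5) gives $|\langle h_j(\theta),r_j\rangle|\le\|W_j^Tr_j\|$. By (4),

$$E(\theta)\le J(\theta,c)\quad\text{for all }\theta,c.\tag{6}$$

By the first part of (5), $v_j(\theta)=V_jc_j$ for some $c_j$ with $\|c_j\|\le1$. For these vectors every $r_j$ vanishes, and (6) is an equality.

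**Step 3: measurement errors.** Let $Z$ be the error in one measured matrix. Its entries are independent, so for unit vectors $x,y$ Hoeffding's inequality gives

$$\Pr(x^TZy>\eta/2)\le e^{-s\eta^2/8}.$$

The unit sphere has a $\frac14$-net of size at most $9^m$, and $\|Z\|$ is at most twice the maximum of $x^TZy$ over this net. Hence $\Pr(\|Z\|>\eta)\le81^me^{-s\eta^2/8}$. By the choice of $s$, all $(q+1)d$ measured matrices are within $\eta$ of their means with probability at least $1-\delta/2$.

Assume from now on that this event and (5) both hold. Put $\beta=2q^2\eta=\varepsilon/(12d)$. By (2), $\|\hat A_j(t)-A_j(t)\|\le(q+1)\eta\le\beta$. Therefore, whenever all $\|c_j\|\le1$,

$$|\hat J(\theta,c)-J(\theta,c)|\le(2d+1)\beta\le\varepsilon/4.\tag{7}$$

**Step 4: discretization.** The exact counterpart of $\hat Y_j$ has $V_j$ as a right factor, so its rank is at most $w$. Hence the $(w+1)$-st singular value of $\hat Y_j$ is at most $\sqrt{q+1}\,\eta$. Also $\|\hat Y_j\|\le\sqrt{q+1}\,m$, because its entries lie in $[-1,1]$.

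Given $c_j$ in the unit ball, project it onto the leading singular space and round its coordinates toward zero. The rounding moves it by at most $\eta/m$. The result $c_j'$ lies in $\mathcal C_j$ and satisfies

$$\|\hat Y_j(c_j-c_j')\|\le2\sqrt{q+1}\,\eta\le2q\eta.$$

By (2), both $\hat B_jc_j$ and $\hat A_{j+1}(t)c_j$ change by at most $\beta$. Replacing $c$ by $c'$ thus changes $\hat J$ by at most $2d\beta\le\varepsilon/4$.

**Step 5: the output.** Since $|\partial_jE|\le2$, some $\theta^\circ\in\Theta^d$ has $E(\theta^\circ)\le E^*+\varepsilon/4$. Choose $c$ for $\theta^\circ$ as in Step 2 and round it as in Step 4. Algorithm 1 minimizes $\hat J$ over the finite sets, so

$$\hat E\le\hat J(\theta^\circ,c')\le E(\theta^\circ)+\varepsilon/2\le E^*+3\varepsilon/4.$$

Applying (6) and (7) to the minimizing path gives $E^*\le E(\hat\theta)\le\hat E+\varepsilon/4$. Both accuracy claims follow.

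The number of shots is $(q+1)dm^2s$, and $s=O((m+q)d^2q^4/\varepsilon^2)$. Each $\mathcal C_j$ has at most $(1+2m\sqrt w/\eta)^w$ elements, and $w\le m$. These facts give the stated costs. ∎

## 5 Performance limits on hard circuits

**Theorem 3.** *Let $0<\varepsilon\le1/6$. Suppose an optimizer, possibly adaptive and randomized, uses at most $N$ shots. Suppose that on every circuit of a class, it returns a point with energy at most $E^*+\varepsilon$ with probability at least $2/3$. Then:*

*(a) For Pauli circuits with $\Gamma=0$ and $\ell=\lfloor d/(2^n-1)\rfloor\ge16$,*
$$N\ge\frac{(\ell/4)^{2(2^n-1)}}{18\varepsilon^2}.$$

*(b) For general circuits with $\Gamma=0$ and $d\ge5w$,*
$$N\ge\frac{(4d/(5w))^{w/2}}{18\varepsilon^2}.$$

*(c) For Pauli circuits with $5\le\Gamma\le d$,*
$$N\ge\frac{e^{\Gamma/2}}{18\varepsilon^2}.$$

All three parts rest on one lemma.

**Lemma 4.** *Let $\varphi$ index a random circuit of the class. Let $f_\varphi(\theta)$ be the expectation, in its output state, of an observable $F$ with $\|F\|\le3$. Suppose that $|f_\varphi|\le1$ and $\max_\theta f_\varphi(\theta)=1$, and that $\mathbb E_\varphi f_\varphi(\theta)^2\le p\le1/12$ for every $\theta$. Then $N\ge1/(18p\varepsilon^2)$.*

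*Proof.* Take $H=-2\varepsilon F$, and let each shot be the $\pm1$ outcome of the measurement $(I\pm H)/2$. Then $E=-2\varepsilon f_\varphi$, and success requires $f_\varphi(\hat\theta)\ge1/2$.

Compare this with an experiment in which every shot is a fair coin. There the queries and the output are independent of $\varphi$. By Markov's inequality, $f_\varphi(\hat\theta)\ge1/2$ then has probability at most $4p\le1/3$.

The relative entropy of a fair coin with respect to a real shot is $-\frac12\ln(1-E^2)\le E^2$, since $|E|\le1/3$. By the chain rule, the relative entropy between the two joint laws of $\varphi$ and the transcript is at most $4\varepsilon^2pN$. Pinsker's inequality gives $2/3\le1/3+\sqrt{2\varepsilon^2pN}$. ∎

With one extra qubit in the state $|0\rangle$, these shots are projective measurements of the Hamiltonian $H\otimes Z+\sqrt{I-H^2}\otimes X$.

### 5.1 Pauli rotations

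*Proof of (a).* Number the basis states $|0\rangle,\dots,|2^n-1\rangle$, so that $Z$ on the last qubit acts as $Z|k\rangle=(-1)^k|k\rangle$. Put $\alpha=\pi/\ell$ and $X_k=|k\rangle\langle k+1|+|k+1\rangle\langle k|$.

The circuit starts in $|0\rangle$ and has stages $k=0,\dots,2^n-2$. Stage $k$ repeats the following pair of gates $\ell$ times, each time with a new parameter: first $e^{-i(\theta_j-\varphi_j)Z/2}$, then $e^{-i\alpha X_k/2}$. The offsets $\varphi_j$ are independent uniform angles and belong to the fixed gates. Leftover parameters are $Z$ rotations at the end. Let $F$ be the projector onto $|2^n-1\rangle$.

Stage $k$ preserves the span of $|k\rangle$ and $|k+1\rangle$, and $|k+1\rangle$ is empty when the stage begins. Hence $f_\varphi$ is the product of the transition probabilities $p_k$ of the stages. At $\theta=\varphi$, every $p_k$ equals 1.

For fixed $\theta$ the $p_k$ are independent. On the Bloch sphere of one stage, each repetition is a uniformly random rotation about the $z$ axis followed by a rotation through $\alpha$ about the $x$ axis. With $y=1-z$ and $u=1-\cos\alpha$, it maps $y$ to

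$$y'=u+y\cos\alpha-\sqrt{1-z^2}\,\sin\alpha\,\sin\chi,$$

where $\chi$ is uniform. Since $1-z^2\le2y$ and $\sin^2\alpha\le2u$,

$$\mathbb E[y'\mid y]\le y+u,\qquad\mathbb E[y'^2\mid y]\le y^2+4uy+u^2.$$

Starting from $y=0$, after $\ell$ repetitions we have $\mathbb Ey^2\le2\ell^2u^2$. Now $p_k=y/2$ and $u\le\pi^2/(2\ell^2)$, so

$$\mathbb Ep_k^2\le\frac{\pi^4}{8\ell^2}\le(4/\ell)^2.$$

Lemma 4 applies with $p=(4/\ell)^{2(2^n-1)}$. ∎

### 5.2 General generators

*Proof of (b).* The idea is that $2^n$ energy levels can produce order $4^n$ distinct frequencies. Put $R=2^{n-1}$. Label a basis by $|a\rangle$ for $0\le a<R$ and $|b'\rangle$ for $1\le b\le R$. Define

$$G|a\rangle=a|a\rangle,\qquad G|b'\rangle=bR\,|b'\rangle.$$

The differences $bR-a$ take each of the values $1,\dots,R^2$ exactly once.

Let $G_j=\varphi_jG/d$ with independent uniform signs $\varphi_j$, and use no fixed gates. Then $\|G_j\|\le1$, and the circuit is $e^{-itG}$ with $t=\frac1d\sum_j\varphi_j\theta_j$.

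The initial state has positive amplitudes $\psi_a$ and $\psi_{b'}$. We take $\psi_a^2=1/(2R)$, $\psi_{b'}^2=2^{-b-1}$ for $b<R$, and $\psi_{R'}^2=2^{-R}$. Expand

$$\sin^{2R^2}(t/2)=\sum_{|k|\le R^2}g_ke^{ikt},\qquad g_k=(-1)^k\,4^{-R^2}\binom{2R^2}{R^2+k},$$

and set

$$F=g_0I+\sum_{a,b}\frac{g_{bR-a}}{\psi_a\psi_{b'}}\big(|a\rangle\langle b'|+|b'\rangle\langle a|\big).$$

Then $f_\varphi(\theta)=\sin^{2R^2}(t/2)$, which equals 1 at $\theta=\pi\varphi$.

To bound $\|F\|$, note that $g_0\le\min\{1/2,\,1/(\sqrt\pi R)\}$ and that, for $k\ge1$,

$$\frac{|g_k|}{g_0}=\prod_{i=1}^k\Big(1-\frac{2i-1}{R^2+i}\Big)\le e^{-k^2/(2R^2)}.$$

Since $bR-a>(b-1)R$, the off-diagonal block of $F$ has squared Frobenius norm at most

$$\frac4\pi\sum_{b\ge1}2^be^{-(b-1)^2}<5.$$

Hence $\|F\|\le1/2+\sqrt5<3$.

Finally, $f_\varphi^2\le(t/2)^w$, and $t$ has variance at most $\pi^2/d$. The even moments of a sum with random signs are at most those of a Gaussian with the same variance. Using $(w-1)!!\le(w/2)^{w/2}$,

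$$\mathbb E_\varphi f_\varphi(\theta)^2\le(w-1)!!\Big(\frac{\pi^2}{4d}\Big)^{w/2}\le\Big(\frac{5w}{4d}\Big)^{w/2}.$$

This is at most $1/16$ when $d\ge5w$, so Lemma 4 applies. ∎

### 5.3 Hardware noise

*Proof of (c).* Use one qubit, initially in $|0\rangle$, and let $F=Z$. Gate $j$ is $e^{-i(\theta_j-\varphi_j)X/2}$, with independent uniform offsets $\varphi_j$. It is followed by dephasing that multiplies the $X$ and $Y$ components by $e^{-\gamma}$, where $\gamma=\Gamma/d\le1$.

At $\theta=\varphi$ the state never changes, so $f_\varphi=1$. For fixed $\theta$, the Bloch vector stays in the $yz$ plane. Each step multiplies its expected squared length by

$$(1+e^{-2\gamma})/2=e^{-\gamma}\cosh\gamma\le e^{-\gamma/2}.$$

Lemma 4 applies with $p=e^{-\Gamma/2}\le e^{-5/2}<1/12$. ∎

### 5.4 The optimal number of shots

**Corollary 5.** *Let $d\ge2\cdot16^n$, $0\le\Gamma\le d$ and $0<\varepsilon\le1/6$. Let $N^*$ be the least number of shots with which some optimizer succeeds, with probability at least $2/3$, on every circuit of Section 2. There are absolute constants $C_1,C_2>0$ such that*

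$$\frac{e^{C_1(4^n\ln d+\Gamma)}}{\varepsilon^2}\ \le\ N^*\ \le\ \frac{e^{C_2(4^n\ln d+\Gamma)}\,\ln^6(1/\varepsilon)}{\varepsilon^2}.$$

*SPLICE attains the upper bound.*

*Proof.* Since $w\le d$, equation (1) gives $K\le e^{2\Gamma}d^{O(w)}$. The upper bound follows from Theorem 2 with $\delta=1/3$.

For the lower bound, $d\ge2w^2$ implies $4d/(5w)\ge\sqrt d$ and $d^{w/4}\ge32$. Parts (b) and (c) of Theorem 3 give

$$\varepsilon^2N^*\ge\tfrac1{18}\max\{d^{w/4},e^{\Gamma/2}\}.$$

Part (c) is not needed when $\Gamma<5$, because the first term then dominates. The maximum is at least 32, so the factor $1/18$ can be absorbed into $C_1$. ∎

## 6 Conclusion

The simulations of [1] suggested that a well-designed population method can withstand shot noise, periodicity and flat landscapes. We have proved a global guarantee of this kind. On a fixed number of qubits, SPLICE finds the best energy of an ansatz of any depth at polynomial cost, whatever its local minima. The dependence of its shot count on depth, qubit number and hardware noise is optimal up to a constant factor in the exponent. Shot noise is what makes the problem hard: $4d\cdot16^n$ exact energies determine a Pauli landscape, while the number of shots needed can be doubly exponential in $n$.

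These are worst-case results, and we report no simulations. The shot bound improves on $3^d$ only once $d$ exceeds a constant multiple of $4^n$. The H₂ and LiH circuits of [1] lie below that range, and we do not claim that SPLICE is faster than HOPSO on them. We also assume that each parameter controls one gate. Finally, for Pauli circuits alone we place the optimal exponent of $d$ only between $2(2^n-1)$ and $3\cdot4^n$. Closing this gap remains open.

## References

1. I. A. Mohammad, Y. Chernyak, M. Plesch, HOPSO: A robust classical optimizer for VQE, arXiv:2508.13651.
2. A. Peruzzo et al., A variational eigenvalue solver on a photonic quantum processor, Nat. Commun. 5, 4213 (2014).
3. V. Kungurtsev, G. Korpas, J. Marecek, E. Y. Zhu, Iteration complexity of variational quantum algorithms, arXiv:2209.10615.
4. L. M. Nguyen, S. Mukherjee, D. T. Phan, Breaking the shot-noise barrier: Cached recycled variance-reduced gradients for quantum optimization, arXiv:2609.38800.
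5. M. Wanner, J. Jonasson, E. Carlsson, D. Dubhashi, Variational quantum optimization with continuous bandits, arXiv:2502.04021.
6. B. Asch, PAC global optimization for VQE in low-curvature geometric regimes, arXiv:2511.14628.
7. I. Sakos, A. Varvitsiotis, G. Korpas, W. Lin, Global optimization for parametrized quantum circuits, arXiv:2603.21757.
8. K. M. Nakanishi, K. Fujii, S. Todo, Sequential minimal optimization for quantum-classical hybrid algorithms, Phys. Rev. Research 2, 043158 (2020).
9. E. Dolzhkov, B. Ghandchi, D. O. Theis, Information content of queries in training parameterized quantum circuits, arXiv:1903.12611.
10. L. Bittel, M. Kliesch, Training variational quantum algorithms is NP-hard, Phys. Rev. Lett. 127, 120502 (2021).
11. I. Oseledets, E. Tyrtyshnikov, TT-cross approximation for multidimensional arrays, Linear Algebra Appl. 432, 70 (2010).
12. A. Beimel, F. Bergadano, N. Bshouty, E. Kushilevitz, S. Varricchio, Learning functions represented as multiplicity automata, J. ACM 47, 506 (2000).
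13. G. Paradezhenko, A. Pervishko, D. Yudin, Tensor train optimization of parametrized quantum circuits, arXiv:2306.02024.
14. S. Shin, R. Sweke, J. Eisert, Learning quantum functions using tensor cross interpolation, arXiv:2611.35116.
15. N. Golowich, A. Liu, A. Shetty, Provably learning from modern language models via low logit rank, arXiv:2512.09892.
16. N. Schuch, J. I. Cirac, Phys. Rev. A 82, 012314 (2010); D. Aharonov, I. Arad, S. Irani, Phys. Rev. A 82, 012315 (2010).
17. P. Turán, *On a New Method of Analysis and Its Applications*, Wiley (1984).
18. T. J. Rivlin, *The Chebyshev Polynomials*, Wiley (1974).
19. J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12, 389 (2012).
20. T. Erdélyi, Inequalities for exponential sums, arXiv:1602.02315.

## Appendix A: Proof of Theorem 1

The proof follows one fixed trajectory through the circuit. It compares the trajectory's weight in the least likely directions with the average weight in those directions.

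### A.1 A single gate

Throughout, $\mathbb E_t$ is the average over $t\in[-\pi,\pi]$. Every function $g(t)=\langle x,M_j(t)y\rangle$ satisfies

$$\max_tg(t)^2\le\kappa\,\mathbb E_tg(t)^2.\tag{8}$$

For a Pauli circuit, $g$ has three Fourier coefficients, and (8) follows from Cauchy–Schwarz and Parseval.

In general, $g$ is a combination of at most $w$ functions $e^{i\omega t}$ with $\omega$ real. Every such combination satisfies

$$\max_{[0,1]}|g|\le\frac{\pi w}2\,\|g\|_{L^2[0,1]}$$

by [20, Theorem 2.3], where this constant is credited to Denisov. Rescaling the interval gives (8).

### A.2 Balanced pairs

The claim is unchanged if $M_j$ is multiplied by a constant. Conjugation by a unitary is an orthogonal map of $\mathbb R^w$. We may therefore assume that all singular values of $M_j(t)$ lie in $[e^{-\gamma_j},1]$. Put $\mu=7+4\kappa d/w$.

Let $u\in\mathbb R^w$, and let $\Sigma$ be positive definite with eigenvalues $\lambda_1\ge\dots\ge\lambda_w$ and orthonormal eigenvectors $e_1,\dots,e_w$. Define

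$$T_k=\sum_{i>k}\lambda_i,\qquad U_k=\sum_{i>k}\langle e_i,u\rangle^2,\qquad X_k=\sum_{i\le k}\frac{\langle e_i,u\rangle^2}{\lambda_i}.$$

Call $(u,\Sigma)$ *$C$-balanced* if, for some choice of these eigenvectors,

$$U_k\le C\mu^kT_k\qquad\text{for }k=0,\dots,w-1.$$

Call $r\in\{0,\dots,w\}$ a *gap* if $r=0$ or $T_r\le\lambda_r/2$. In particular, $w$ is a gap.

**Lemma 6.** *If $(u,\Sigma)$ is $C$-balanced and $r$ is a gap, then $X_r\le2C\mu^{r-1}$.*

*Proof.* For $1\le i\le r$,

$$T_{i-1}=\lambda_i+\dots+\lambda_r+T_r\le(r-i+\tfrac32)\lambda_i.$$

Also $\langle e_i,u\rangle^2\le U_{i-1}\le C\mu^{i-1}T_{i-1}$. Since $\mu\ge7$,

$$X_r\le C\mu^{r-1}\sum_{l\ge0}(l+\tfrac32)7^{-l}=\tfrac{35}{18}\,C\mu^{r-1}.\qquad∎$$

**Lemma 7.** *Let $(u,\Sigma)$ be $C$-balanced, and write $M=M_j$ and $\gamma=\gamma_j$. For any angle $t_0\in[-\pi,\pi]$, the pair*

$$u'=M(t_0)u,\qquad\Sigma'=\mathbb E_t\,M(t)\Sigma M(t)^T$$

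*is $Ce^{2\gamma}(1+4\kappa/\mu)$-balanced.*

*Proof.* The matrix $\Sigma'$ is positive definite because $M(t)$ is invertible. Primes denote the quantities of the new pair.

Fix $k\le w-1$, and let $r$ be the largest gap with $r\le k$. No index $i$ with $r<i\le k$ is a gap, so $T_{i-1}=T_i+\lambda_i<3T_i$ for these indices. Hence

$$U_r\le C\mu^r3^{k-r}T_k\le C\mu^kT_k.\tag{9}$$

Let $\Pi$ be the projector onto the last $w-k$ eigenvectors of $\Sigma'$. Put

$$S=\sum_{i\le r}\lambda_ie_ie_i^T,\qquad Q(t)=M(t)^T\Pi M(t),$$

$$\Lambda=\mathbb E_t\operatorname{tr}(Q(t)S)=\mathbb E_t\|\Pi M(t)S^{1/2}\|_F^2.$$

The quantity $\Lambda$ measures how much of the leading part of $\Sigma$ the gate moves into the new tail. We bound the new tail of the trajectory from above, and the new tail of the average from below, in terms of $\Lambda$.

*The trajectory.* Write $u=S^{1/2}x+y$ with $\|x\|^2=X_r$ and $\|y\|^2=U_r$. Applying (8) to each matrix entry gives $\|\Pi M(t_0)S^{1/2}\|_F^2\le\kappa\Lambda$. Since $\|M(t_0)\|\le1$,

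$$\sqrt{U_k'}=\|\Pi M(t_0)u\|\le\sqrt{U_r}+\sqrt{\kappa X_r\Lambda}.\tag{10}$$

*The average.* The matrix $\Sigma-S/2$ is positive definite, with eigenvalues

$$\lambda_1/2,\dots,\lambda_r/2,\ \lambda_{r+1},\dots,\lambda_w.$$

Because $r$ is a gap, this list is still nonincreasing. Because $r\le k$, its $w-k$ smallest entries sum to $T_k$. By Ky Fan's minimum principle, $\operatorname{tr}(P(\Sigma-S/2))\ge T_k$ for every orthogonal projector $P$ of rank $w-k$.

The matrix $Q(t)$ has rank $w-k$. Its nonzero eigenvalues are those of $\Pi M(t)M(t)^T\Pi$, so they are at least $e^{-2\gamma}$. Thus $Q(t)\succeq e^{-2\gamma}P$, where $P$ projects onto the range of $Q(t)$. It follows that

$$T_k'=\mathbb E_t\operatorname{tr}(Q(t)\Sigma)\ge e^{-2\gamma}T_k+\Lambda/2\ge e^{-2\gamma}(T_k+\Lambda/2).\tag{11}$$

*Combining the two.* By (9), (10) and Cauchy–Schwarz,

$$U_k'\le\big(C\mu^k+2\kappa X_r\big)\big(T_k+\Lambda/2\big).$$

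Lemma 6 gives $X_r\le2C\mu^{k-1}$. Together with (11), this yields

$$U_k'\le C\mu^k(1+4\kappa/\mu)\,e^{2\gamma}\,T_k'.\qquad∎$$

### A.3 The whole circuit

We may assume $\sigma\ne0$. Fix $\theta$ and $\tau>0$, and start from

$$u_0=\sigma,\qquad\Sigma_0=\sigma\sigma^T+\tau I.$$

This pair is 1-balanced, because $U_0\le T_0$ and $U_k=0$ for $k\ge1$.

Apply Lemma 7 to the gates in order, with $t_0=\theta_j$ at gate $j$. The resulting pair $(u_d,\Sigma_d)$ is $C$-balanced with

$$C=e^{2\Gamma}(1+4\kappa/\mu)^d\le e^{2\Gamma+w}.$$

Lemma 6 with $r=w$ gives

$$u_d^T\Sigma_d^{-1}u_d=X_w\le2e^{2\Gamma+w}\mu^{w-1}=K.$$

By Cauchy–Schwarz,

$$f(\theta)^2=\langle O,u_d\rangle^2\le K\,\langle O,\Sigma_dO\rangle.$$

The coordinates of $\xi$ are independent, so $\langle O,\Sigma_dO\rangle\to\mathbb Ef(\xi)^2$ as $\tau\to0$. This proves Theorem 1. ∎
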